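\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Double Obstacle Problems]{Sharp Regularity of the Free Boundaries in the Double Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal regularity of the two free boundaries of the no-sign double obstacle problem near a point where they meet. For H\"older data they are $C^{1,\log}$, and in general no better. For Dini data they are $C^1$. We assume thickness only for the upper obstacle, and at a single scale. For H\"older data, at each meeting point the free boundaries either flatten at a power rate or open at the universal angle $\pi/|\log r|$. The second case is the generic one, and near such a point they meet along a $C^1$ manifold of codimension two.
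\end{abstract}

\section{Introduction and Main Results}

\subsection{Background}
Lee, Park and Shahgholian \cite{LPS} studied the no-sign double obstacle problem, which we write as
\begin{equation}\label{main}
\begin{aligned}
\Delta u&=f\chi_{\Omega(u)\cap\{u<\psi\}}+g\chi_{\Omega(u)\cap\{u=\psi\}},\qquad u\le\psi,\\
\Delta\psi&=g\chi_{\Omega(\psi)}\qquad\text{in }B_1\subset\R^n,\ n\ge2.
\end{aligned}
\end{equation}
Here $0<f<g$, and $\Omega(u)$ is the complement of $\{u=|\nabla u|=0\}$. Building on the theory for one obstacle \cite{Caf,CKS}, they proved that the two free boundaries of $u$ are $C^1$ near a common point. They assumed that the data are Lipschitz and that the zero sets of both $u$ and $\psi$ are thick at all small scales, and they gave no modulus of continuity for the normals. Lee and Park \cite{LP} extended the $C^1$ regularity of the lower free boundary to convex fully nonlinear operators. Aleksanyan \cite{Ale} analysed the planar problem with polynomial obstacles that touch at one point.

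For other interacting free boundaries it is known that $C^{1,\alpha}$ regularity can fail. In the two-phase membrane problem they are $C^1$ but in general not $C^{1,\mathrm{Dini}}$ \cite{SUW}. The work closest to ours is that of Savin and Yu, who discovered that $C^{1,\log}$ is the optimal regularity at regular intersection points for three membranes with constant forces \cite{SY1}, and proved $C^{1,\log}$ regularity for any number of membranes in the plane \cite{SY2}. There all the membranes move, and those theorems do not cover \eqref{main}.

We show that the same logarithm governs \eqref{main}, and we find its coefficient. The mechanism is as follows. At scale $r$ the solution differs from its blowup by approximately $x_n\,b(r)\cdot x'$. An integral identity on the thin contact layers shows that, to leading order,
\begin{equation}\label{kappa}
r\,b'(r)=\kappa|b|b,\qquad \kappa=\frac1\pi\Big(\frac1f+\frac1{g-f}\Big).
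\end{equation}
The idea of following a projection onto harmonic polynomials from scale to scale appears, for a different problem, in \cite{ASW}. We treat only the Laplacian.

\subsection{Notation}
We write $x=(x',x_n)$ and use the following symbols.
$$\begin{array}{ll}
B'_r,\ B_r^+,\ Q_r & \text{a ball in }\R^{n-1},\quad B_r\cap\{x_n>0\},\quad B_r'\times(-r,r)\\
t^+,\ t^- & \max(t,0),\quad \max(-t,0)\\
\Lambda(u),\ \Gamma(u)& \{u=|\nabla u|=0\},\quad \partial\Lambda(u)\cap B_1\\
\Gamma^\psi(u),\ \Gamma^d(u)& \partial\{u=\psi\}\cap B_1,\quad \Gamma(u)\cap\Gamma^\psi(u)\\
P_\nu,\ P& \frac12((x\cdot\nu)^+)^2\text{ for }|\nu|=1,\quad P_{e_n}\\
u_{z,r},\ u_r& u(z+rx)/r^2,\quad u_{0,r}\\
\mathcal C_\delta&\{x_n>\delta|x|\}
\end{array}$$

\subsection{Preliminaries}
A modulus $\omega:(0,\infty)\to(0,\infty)$ is \emph{admissible} if it is nondecreasing, $\omega(r)r^{-1/4}$ is nonincreasing, and $\int_0^1\omega(s)\,ds/s<\infty$. Every Dini modulus $\omega_0$ on $(0,2]$ is dominated by an admissible one, namely $\sup_{t\ge1}t^{-1/4}\omega_0(\min(tr,2))$. We set
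$$\mu(r)=\frac1{|\log r|}+\int_0^{\sqrt r}\frac{\omega(s)}s\,ds,\qquad 0<r\le\tfrac12 .$$
Admissibility gives
\begin{equation}\label{mu}
\omega(r)\le\int_0^r\frac{\omega(s)}s\,ds\le\mu(r),\qquad \mu(d)\le C(d/s)^{1/2}\mu(s)\quad\text{for }s\le d .
\end{equation}
The data are always assumed to satisfy, for some $\lambda>0$ and some admissible $\omega$,
\begin{equation}\label{data}
f\ge\lambda,\quad g-f\ge\lambda,\quad g\le\lambda^{-1},\quad |f(x)-f(y)|+|g(x)-g(y)|\le\omega(|x-y|).
\end{equation}

\begin{definition}[Local solutions]
The class $\mathcal P(M)$ consists of the pairs $u,\psi\in C^{1,1}(B_1)$ that solve \eqref{main} and satisfy $|D^2u|,|D^2\psi|\le M$ and $0\in\Gamma^d(u)\cap\Gamma(\psi)$.
\end{definition}

\begin{definition}[Thickness]
Let $\mathrm{MD}(A)$ be the width of the thinnest slab containing $A$. We put $\delta_r(\psi,z)=\mathrm{MD}(\Lambda(\psi)\cap B_r(z))/r$ and $\delta_r(\psi)=\delta_r(\psi,0)$.
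\end{definition}

The solutions in the main theorem of \cite{LPS} belong to $\mathcal P(M)$: take for $g$ a Lipschitz extension of $\Delta\psi|_{\Omega(\psi)}$ with $g\ge f+\lambda$.

\subsection{Main Results}

\begin{theorem}[Regularity of the free boundaries]\label{T1}
Given $\eps_0>0$, there are $r_*,c,C>0$, depending only on $n,\lambda,M,\omega,\eps_0$, with the following property. Let $(u,\psi)\in\mathcal P(M)$ and suppose that
$$\delta_R(\psi)\ge\eps_0\quad\text{for one radius }R\le r_*.$$
Then, after a rotation, we have in $Q_{cR}$
$$0\le u\le\psi,\qquad\{u>0\}=\{x_n>\gamma_-(x')\},\qquad\{u<\psi\}=\{x_n>\gamma_+(x')\},$$
where $\gamma_\pm\in C^1$, $\gamma_\pm(0)=|\nabla\gamma_\pm(0)|=0$, and
$$|\nabla\gamma_\pm(x')-\nabla\gamma_\pm(y')|\le C\mu(|x'-y'|/R).$$
In particular, for H\"older data $\Gamma(u)$ and $\Gamma^\psi(u)$ are $C^{1,\log}$ graphs: their normals have modulus of continuity $C/|\log r|$.
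\end{theorem}

\begin{theorem}[Exact asymptotics]\label{T2}
Suppose in addition that $\omega(r)=Kr^\alpha$ with $0<\alpha\le1/4$. There is $\beta=\beta(n,\alpha)\in(0,\alpha/2)$ such that exactly one of the following holds.
\begin{enumerate}[(i)]
\item The origin is a \emph{logarithmic point}: for some unit vector $\tau\in\R^{n-1}$, as $x'\to0$,
\begin{align*}
\gamma_+(x')&=\pi\,\frac{f(0)}{g(0)}\,\frac{(\tau\cdot x')^++o(|x'|)}{|\log|x'||},\\
\gamma_-(x')&=\pi\Big(1-\frac{f(0)}{g(0)}\Big)\frac{(\tau\cdot x')^-+o(|x'|)}{|\log|x'||}.
\end{align*}
In this case, near the origin, $\Gamma^d(u)$ is an $(n-2)$-dimensional $C^1$ manifold consisting of logarithmic points.
\item The origin is a \emph{power point}: in $Q_{cR}$,
$$|u-f(0)P|\le C|x|^2(|x|/R)^{2\beta},\qquad|\gamma_\pm(x')|\le C|x'|(|x'|/R)^\beta.$$
\end{enumerate}
\end{theorem}

The two slopes in (i) add up to $\pi/|\log r|$, whatever the dimension and the data.

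\begin{theorem}[Optimality]\label{T3}
For every $n\ge2$ and all constants $0<f<g$, there is a solution with $\psi=gP$ for which the origin is a logarithmic point. Hence, even under the hypotheses of \cite{LPS}, the modulus $C/|\log r|$ cannot be replaced by $o(1/|\log r|)$ for either free boundary.
\end{theorem}

Let $\mathrm{Reg}(\psi)$ be the set of $z\in\Gamma(\psi)$ with $\limsup_{r\to0}\delta_r(\psi,z)>0$.

\begin{theorem}[Generic behaviour]\label{T4}
Let $f,g$ be H\"older continuous and satisfy \eqref{data}, and let $0\le\psi\in C^{1,1}(\overline B_1)$ solve $\Delta\psi=g\chi_{\Omega(\psi)}$. Fix Lipschitz boundary values between $0$ and $\psi$. For $|t|<\lambda/2$, let $u^t$ minimize $\int_{B_1}\frac12|\nabla u|^2+(f+t)u$ among the functions $0\le u\le\psi$ with these boundary values. Then for a.e.\ $t$ the power points of $\Gamma^d(u^t)\cap\mathrm{Reg}(\psi)$ form an $\mathcal H^{n-2}$-null set. If $n=2$, then for a.e.\ $t$ all points of $\Gamma^d(u^t)\cap\mathrm{Reg}(\psi)$ are logarithmic and isolated.
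\end{theorem}

\begin{remark}[The hypotheses are needed]
(a) The thickness of $\psi$ cannot be dropped, even if $u$ is thick at all scales. Aleksanyan's example \cite{Ale}, $\psi=|x|^2$ and $u=(x_1^+)^2+(x_2^+)^2$ in $\R^2$, solves \eqref{main} with $f=2$ and $g=4$. Both of its free boundaries have corners.

(b) The integral term in $\mu$ is needed as well, as it is for one obstacle \cite{Bla}. Near $0\in\R^2$, put $\ell=x_2\cos a(|x|)-x_1\sin a(|x|)$ and
$$\psi=\tfrac12(\ell^+)^2,\quad g=|\nabla\ell|^2+\ell\Delta\ell,\quad u=\psi/2,\quad f=g/2.$$
If $a(r)=|\log r|^{1-p}$ with $p>1$, the data have modulus $C|\log r|^{-p}$ and the normal turns by about $|\log r|^{1-p}$. If $a(r)=\log|\log r|$, the data have modulus $C/|\log r|$ and the free boundary spirals.
\end{remark}

\section{Standard Results}

\subsection{Non-degeneracy and comparison}
If $U\in C^{1,1}$ and $\Delta U\ge\lambda$ in $\Omega(U)$, then by \cite[Lemma 2.2]{LPS} (see also \cite[(4.1)]{CKS})
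\begin{equation}\label{ND}
\sup_{B_r(x)}|U|\ge\frac{\lambda r^2}{16n}\qquad\text{for }x\in\overline{\Omega(U)}.
\end{equation}

Given $\psi\ge0$ and Lipschitz boundary values between $0$ and $\psi$ on a ball or a square, the minimizer of $\int\frac12|\nabla u|^2+fu$ among $0\le u\le\psi$ has bounded Laplacian and solves \eqref{main}; see \cite[Chapter 5]{Rod}. For H\"older $f$ it satisfies interior $C^{1,1}$ estimates \cite[Theorem 2.1]{LPS}.

\begin{lem}[Comparison]\label{comp}
Let $(u_i,\psi_i)$, $i=1,2$, be solutions in a domain $D\subset B_2$ with forcing terms $f_i$, continuous up to $\partial D$, with $u_i\ge0$. Let $\eta\ge0$. If $u_1\le u_2+\eta$ on $\partial D$, $\psi_1\le\psi_2+\eta$ and $f_1\ge f_2-\eta$, then $u_1\le u_2+2\eta$.
\end{lem}

\begin{proof}
In $\{u_1>u_2+\eta\}$ we have $u_1>0$ and $u_2<\psi_2$, so $\Delta(u_1-u_2)\ge f_1-f_2\ge-\eta$. Compare $u_1-u_2$ with $\eta+\eta(4-|x|^2)/2n$.
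\end{proof}

\begin{lem}\label{strip}
Let $\frac12\le R\le2$. Let $Z\in C(\overline{B_R^+})\cap W^{2,n}_{loc}$ vanish on $\{x_n=0\}$, with $|Z|\le\eps$, and let $H$ be the harmonic function with the same boundary values. Then $|H|\le C\eps x_n$ in $B^+_{R-1/16}$. If $\Delta Z\ge-\eta-K\chi_{\{x_n<s\}}$, then
$$Z\le H+\eta x_n+Ks^2/2 .$$
\end{lem}

\begin{proof}
The bound for $H$ follows by odd reflection. For $Z-H$, use the barrier $\frac\eta2x_n(R-x_n)+\frac K2\big(s^2-((s-x_n)^+)^2\big)$.
\end{proof}

\begin{lem}\label{cone}
For each $\sigma>0$ there is $\delta\in(0,\frac14)$ such that every positive superharmonic function $V$ in $\mathcal C_\delta\cap B_R$ satisfies $V(re_n)\ge c_Vr^{1+\sigma}$ for small $r$, with $c_V>0$.
\end{lem}

\begin{proof}
In $\mathcal C_{2\delta}\cap B_{R/2}$, compare $V$ with a multiple of the positive homogeneous harmonic function that vanishes on $\partial\mathcal C_{2\delta}$. Its degree tends to $1$ as $\delta\to0$.
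\end{proof}

\subsection{Flat solutions with one obstacle}
The results of this subsection are essentially known \cite{Caf,Bla,Mo2,ALS}. We prove them because we need linear dependence on the flatness, with no sign assumption. The barrier below is modelled on one in \cite{SY1}.

\begin{lem}\label{flat}
There are dimensional constants $\rho_0,\eps_1,C$ with the following property. Let $U\in C^{1,1}(B_1)$ solve $\Delta U=F\chi_{\Omega(U)}$. Suppose that $|U-P|\le\eps$ and $|F-1|\le\eta$ in $B_1$, with $0<\eps':=\eps+\eta\le\eps_1$.
\begin{enumerate}[(i)]
\item In $B_{3/4}$, $U=0$ where $x_n\le-C\eps'$, and $U>0$ where $x_n\ge C\eps'$.
\item If $0\in\Gamma(U)$, then $\|U_{\rho_0}-P_\nu\|_{L^\infty(B_1)}\le\rho_0^{1/2}\eps+C\eta$ for some $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $s=C\eps'$, and let $y\in B_{7/8}$ with $y_n\le-s$. The function
$$\Phi(x)=(1-\eta-128n\eps)P(x+se_n)+64\eps|x-y|^2$$
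is nonnegative and satisfies $\Delta\Phi\le1-\eta$. If $C$ is large, then $\Phi\ge P+\eps\ge U$ on $\partial B_{1/8}(y)$. Since $\Delta U=F\ge\Delta\Phi$ in $\{U>\Phi\}$, we obtain $U(y)\le\Phi(y)=0$.

Thus the subharmonic function $U$ is nonpositive in $B_{7/8}\cap\{x_n<-s\}$. By \eqref{ND} it vanishes near $-e_n/2$, so it vanishes in this whole set.

Now $Z=U-P$ vanishes on $\{x_n=-s\}$, and $\Delta Z\le\eta+2\chi_{\{x_n<0\}}$. Lemma \ref{strip}, applied to $-Z$ in a half-ball centred at $-se_n$, gives $Z\ge-C\eps'(x_n+s)-s^2$ in $B_{3/4}\cap\{x_n>-s\}$. Hence $U>0$ where $x_n\ge C\eps'$, with a larger $C$.

(ii) By (i), $|\Delta Z|\le\eta+2\chi_{\{x_n<C\eps'\}}$ in $B_{3/4}$. By Lemma \ref{strip}, $Z$ is within $C(\eta+\eps'^2)$ of its harmonic replacement in the half-ball of radius $\frac12$ centred at $-se_n$. Let $s\le\rho\le\frac18$. Expanding this harmonic function, we find $|a_0|+|a|\le C\eps$ such that
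$$U=P+x_n^+(a_0+a\cdot x')+O(\eps\rho^3+\eta+\eps'^2)\quad\text{in }B_{2\rho}.$$
Put $\nu=(a,1)/|(a,1)|$ and $t=a_0/\rho$. Then
$$|U_\rho-P_\nu(\cdot+t\nu)|\le\eps'':=C\big(\rho\eps+\rho^{-2}(\eta+\eps'^2)\big)\quad\text{in }B_2.$$
Apply (i) to $U_\rho$ in $B_1(-t\nu)$. Since $0\in\Gamma(U_\rho)$, we get $|t|\le C\eps''$, and so $|U_\rho-P_\nu|\le C\eps''$ in $B_1$. Choose first $\rho=\rho_0$ and then $\eps_1$ small.
\end{proof}

\begin{prop}\label{one}
Let $U\in C^{1,1}(B_1)$ solve $\Delta U=F\chi_{\Omega(U)}$, where $\lambda\le F\le\lambda^{-1}$ has admissible modulus $\varpi$, and let $|U-F(0)P|\le\eps$ in $B_1$. Put $\theta(r)=\eps r^{1/2}+\int_0^r\varpi(s)\,ds/s$. If $\theta(1)\le\eps_2(n,\lambda)$, then in $Q_{1/2}$ we have $U\ge0$ and $\{U>0\}=\{x_n>\gamma(x')\}$, with
$$\|\gamma\|_{C^1}\le C\theta(1),\qquad|\nabla\gamma(x')-\nabla\gamma(y')|\le C\theta(|x'-y'|).$$
Moreover, let $\nu_z$ be the upward unit normal at $z\in\Gamma(U)\cap Q_{1/2}$. For $r\le\frac14$ there is $\nu_z(r)$ with
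\begin{equation}\label{approx}
\|U_{z,r}-F(z)P_{\nu_z(r)}\|_{L^\infty(B_1)}\le C(\eps r^{1/2}+\varpi(r)),\qquad|\nu_z(r)-\nu_z|\le C\theta(r).
\end{equation}
Here $C=C(n,\lambda)$.
\end{prop}

\begin{proof}
Let $z\in\Gamma(U)\cap B_{3/4}$ and $r_k=\rho_0^k/4$. Let $D_k$ be the distance in $L^\infty(B_1)$ from $U_{z,r_k}/F(z)$ to the set of all $P_\nu$. Lemma \ref{flat} gives $D_0\le C(\eps+\varpi(1))$ and $D_{k+1}\le\rho_0^{1/2}D_k+C\varpi(r_k)$. Since $\varpi(r)r^{-1/4}$ is nonincreasing, the first estimate in \eqref{approx} follows. Summing over the scales, $\nu_z(r)$ converges to a vector $\nu_z$ that satisfies the second estimate, and $|\nu_z-e_n|\le C\theta(1)$.

Apply Lemma \ref{flat}(i) at each scale. For $r=|x-z|\le\frac18$ we get $U(x)>0$ if $(x-z)\cdot\nu_z>Cr\theta(r)$, and $U(x)=0$ if $(x-z)\cdot\nu_z<-Cr\theta(r)$. Together with Lemma \ref{flat}(i) at scale $1$, this shows that each vertical segment of $Q_{1/2}$ meets $\Gamma(U)$ exactly once, with $U>0$ above and $U=0$ below. It also shows that the resulting graph is differentiable, with normal $\nu_z$.

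Finally, compare \eqref{approx} at two nearby points $y,z$ at the scale $r=2|y-z|$. Since $|(y-z)\cdot\nu_z|\le Cr\theta(r)$, we obtain $|\nu_y-\nu_z|\le C\theta(r)$.
\end{proof}

\subsection{Normalization}
We use \cite[Theorem II]{CKS}: \emph{let $\Delta U=\chi_{\Omega(U)}$ in $\R^n$, with quadratic growth and $0\in\Gamma(U)$. If $\delta_r(U)>0$ for some $r$, then $\Lambda(U)$ is convex. If $\limsup_{r\to\infty}\delta_r(U)>0$, then $U=P_\nu$ for some $\nu$.}

\begin{lem}\label{thick}
For each $\eps>0$ there are $r_*,c>0$ such that, if $\delta_R(\psi)\ge\eps_0$ with $R\le r_*$, then $\|\psi_r-g(0)P_\nu\|_{L^\infty(B_1)}\le\eps$ for some $r\in[cR,R]$ and some $\nu$.
\end{lem}

\begin{proof}
Otherwise there are $\psi^j$ and $R_j\to0$ for which the conclusion fails for all $r\in[R_j/j,R_j]$. A subsequence of $\psi^j_{R_j}$ converges in $C^1_{loc}$ to a solution of $\Delta\Psi=g_0\chi_{\Omega(\Psi)}$ in $\R^n$, with $g_0$ constant. By \eqref{ND}, $0\in\Gamma(\Psi)$, and $\Lambda(\Psi)$ is not contained in a hyperplane. Hence $\Lambda(\Psi)$ is convex with nonempty interior. A blowup of $\Psi$ at $0$ therefore vanishes in an open cone, so it equals some $g_0P_\nu$. Thus $\Psi_s$ is $\eps/2$-close to $g_0P_\nu$ for some $s\in(0,1)$. Taking $r=sR_j$ gives a contradiction.
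\end{proof}

Apply Proposition \ref{one} to $\psi_r$, with $\eps$ and $r_*$ small. After a rotation, and a dilation by a factor comparable to $R$, we may assume that $(u,\psi)\in\mathcal P(M)$ is \emph{normalized} in the following sense. In $B_1$ we have $\psi\ge0$ and $\{\psi>0\}=\{x_n>\gamma(x')\}$. The function $\gamma$ has small gradient, $\gamma(0)=|\nabla\gamma(0)|=0$, and $\nabla\gamma$ has modulus $C\int_0^r\omega(s)\,ds/s$. For $z\in\Gamma(\psi)\cap B_{1/2}$ and $r\le\frac12$,
\begin{equation}\label{psi}
\|\psi_{z,r}-g(z)P_{\nu_z(r)}\|_{L^\infty(B_1)}\le C\omega(r),\qquad|\nu_z(r)-\nu_z|\le C\int_0^r\frac{\omega(s)}s\,ds,
\end{equation}
where $\nu_z$ is the normal of $\Gamma(\psi)$. We work with normalized pairs until the end of Section \ref{sec:asy}. Constants that depend only on $n,\lambda,M,\omega$ are called universal.

\section{Properties of Global Solutions}

\subsection{Classification}
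For constants $0<f<g$ and $h\in[-\infty,\infty]$, define the one-dimensional solutions
$$U_h(t)=\begin{cases}\frac f2\big((t+\frac hf)^+\big)^2,&h\le0,\\[3pt] \frac g2(t^+)^2-\frac{g-f}2\big((t-\frac h{g-f})^+\big)^2,&h\ge0.\end{cases}$$
They increase with $h$, and $U_0(x_n)=fP$. The first half of the next proof is an argument from \cite{LP}.

\begin{prop}\label{liou}
Let $|D^2u|\le M$ and $u\le gP$ in $\R^n$. Suppose that $u=0$ in $\{x_n\le0\}$ and $\Delta u=f$ in $\Omega(u)\cap\{u<gP\}$. Then $u=U_h(x_n)$ for some $h$.
\end{prop}

\begin{proof}
Let $e\perp e_n$. The function $V=(\partial_eu)^+$ vanishes on $\Lambda(u)$ and on $\{u=gP\}$. Hence it is harmonic where it is positive, and so it is subharmonic. Suppose that $m=\sup_{x_n>0}V/x_n\le M$ is positive, and choose $x^j$ with $V(x^j)/x^j_n\to m$. Rescale $u$ at $((x^j)',0)$ by the factor $x^j_n$, and let $u_\infty$ be a subsequential limit. Then $(\partial_eu_\infty)^+$ is subharmonic and at most $mx_n^+$, with equality at $e_n$. So $\partial_eu_\infty=mx_n$ in $\{x_n>0\}$, which contradicts $|u_\infty|\le Mx_n^2/2$. Therefore $u=u(x_n)$.

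Now $u''\in\{0,f,g\}$ a.e., so $u$ and $gP-u$ are convex and nonnegative. Their positivity sets are intervals $(t_-,\infty)$ and $(t_+,\infty)$ with $\min t_\pm=0$. Since $u''=f$ beyond $\max t_\pm$, we get $u=U_h$.
\end{proof}

\subsection{Consequences for local solutions}
The next lemma explains why no thickness is needed for $u$.

\begin{lem}\label{zero}
We have $u=0$ in $\Lambda(\psi)$.
\end{lem}

\begin{proof}
In the connected set $B_1\cap\{x_n<\gamma(x')\}$, $u$ is subharmonic and nonpositive. If it does not vanish identically, it is negative there. Since $\nabla\gamma(0)=0$, Lemma \ref{cone} then gives $-u(-re_n)\ge cr^{3/2}$. This contradicts $|u|\le M|x|^2/2$.
\end{proof}

It follows that $\Delta(\psi-u)\ge\lambda$ in $\{u<\psi\}$. So \eqref{ND} applies to $\psi-u$ as well as to $u$.

\begin{lem}\label{close}
For each $\eps>0$ there is $r_\eps>0$, otherwise universal, such that for $z\in\Gamma(\psi)\cap B_{1/2}$ and $r\le r_\eps$,
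$$\|u_{z,r}-U_h(x\cdot\nu_z)\|_{L^\infty(B_4)}\le\eps\quad\text{for some }h.$$
Here $U_h$ is formed with $f(z)$ and $g(z)$. If $z\in\Gamma^d(u)$, one can take $h=0$.
\end{lem}

\begin{proof}
Take normalized pairs $(u^j,\psi^j)$, points $z_j$ and radii $r_j\to0$, and rotate so that $\nu_{z_j}=e_n$. By \eqref{psi} and Lemma \ref{zero}, every $C^1_{loc}$ limit of $u^j_{z_j,r_j}$ satisfies the hypotheses of Proposition \ref{liou}, so it is some $U_h$. If $z_j\in\Gamma^d(u^j)$, then by \eqref{ND} neither $U_h$ nor $gP-U_h$ vanishes identically near $0$. Hence $h=0$.
\end{proof}

\begin{lem}\label{graph}
There are a universal $r_0$ and functions $\gamma\le\gamma_\pm\le r_0/2$ such that, in $Q_{r_0}$,
$$u\ge0,\qquad\{u>0\}=\{x_n>\gamma_-(x')\},\qquad\{u<\psi\}=\{x_n>\gamma_+(x')\}.$$
Put $\phi_\pm=\gamma_\pm-\gamma$. The sets $\{\phi_+>0\}$ and $\{\phi_->0\}$ are open and disjoint, and $\Gamma^d(u)\cap Q_{r_0}$ is the part of $\Gamma(\psi)$ that lies over $\{\phi_+=\phi_-=0\}$.
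\end{lem}

\begin{proof}
Let $x$ be close to $0$, with $r=x_n-\gamma(x')>0$, and put $z=(x',\gamma(x'))$. We claim that if $u(x)\le0$, then $u$ vanishes on the segment $[z,x]$ and in a neighbourhood of $z$.

By Lemma \ref{close} and \eqref{psi}, $U=u_{z,r}$ and $\psi_{z,r}$ are as close as we wish in $B_4$ to some $U_h(x_n)$ and to $g(z)P$. Since $U(e_n)\le0$, we have $U_h=f(z)P(\cdot-te_n)$ with $t\in[\frac34,\infty]$. By \eqref{ND}, $U=0$ in $B_3\cap\{x_n<t-\frac18\}$. Also $U<\psi_{z,r}$ in $B_3\cap\{x_n\ge\frac12\}$. So $U$ solves the problem with one obstacle in $B_3$. If $t>\frac54$, the claim is already proved. Otherwise it follows from Proposition \ref{one} in $B_1(te_n)$.

In particular $u\ge0$ near $0$. There $(\psi-u,\psi)$ solves \eqref{main} with $g-f$ in place of $f$, and the same argument proves the claim for $\psi-u$. By Lemma \ref{close} at $z=0$, we have $0<u<\psi$ in $Q_{r_0}\cap\{x_n\ge r_0/2\}$ if $r_0$ is small. This gives the functions $\gamma_\pm$.

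By the claim, $\phi_-(x')>0$ exactly when $u\equiv0$ near $z$, and $\phi_+(x')>0$ exactly when $u\equiv\psi$ near $z$. These conditions are open and exclude each other. Finally, $\psi=u=0$ on $\Gamma^d(u)$, so $\Gamma^d(u)\subset\Gamma(\psi)$ by Lemma \ref{zero}. The last assertion follows.
\end{proof}

\section{The Model Problem}

In this section $f$ and $g$ are constants, $\psi=gP$, $\lambda_-=f$ and $\lambda_+=g-f$. For $w\in C(\overline B_2)$, let $x_n(h+b\cdot x')$ be the orthogonal projection of $w$, in $L^2(\partial B_1\cap\{x_n>0\})$, onto the span of $x_n$ and $x_nx_i$, $i<n$. Put
$$E=\|w-x_n^+(h+b\cdot x')\|_{L^\infty(B_2)}.$$
The quantities $h,b,E$ are Lipschitz functions of $w\in L^\infty(B_2)$, and $|h|+|b|+E$ is comparable to $\|w\|_{L^\infty(B_2)}$.

\begin{prop}\label{model}
There are $\rho=\rho(n)\le\frac14$ and $\eps_3,C$, depending on $n$ and $\lambda$, with the following property. Let $0\le u\le gP$ solve \eqref{main} in $B_2$, and suppose that $w=u-fP$ satisfies $|w|\le\eps\le\eps_3$. Then the quantities $\hat h,\hat b,\hat E$ associated with $w_\rho$ satisfy
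\begin{gather*}
\hat E\le\tfrac12E+C\eps^2,\qquad|\hat h-h/\rho|\le C\eps^2,\\
\big|\hat b-(1-\kappa|\log\rho|\,|b|)\,b\big|\le C\big(\eps(|h|+E)+\eps^{5/2}\big),
\end{gather*}
with $\kappa$ as in \eqref{kappa}.
\end{prop}

\begin{proof}
\emph{Step 1: the contact sets are thin.} Let $A_\pm=\{w=\pm\lambda_\pm P\}\cap\{x_n>0\}$. Then $w=0$ in $\{x_n\le0\}$, and
$$\Delta w=\lambda_+\chi_{A_+}-\lambda_-\chi_{A_-},\qquad\nabla w=\pm\lambda_\pm x_ne_n\ \text{ on }A_\pm.$$
Since $w\Delta w\ge0$, the function $|w|$ is subharmonic. So $|w|\le C\eps x_n^+$ in $B_{7/4}$, and therefore
\begin{equation}\label{layer}
A_\pm\cap B_{7/4}\subset\{x_n<C\eps\}.
\end{equation}
We also have $|\nabla w|\le C\eps$ in $B_{3/2}$. This follows from interior estimates in balls of radius $x_n/2$ when $x_n\ge2C\eps$, and in balls of radius $\eps$ otherwise.

For $i<n$, $\partial_iw$ is harmonic where it is nonzero. Thus $|\partial_iw|$ is subharmonic, and $|\partial_iw|\le C\eps x_n^+$ in $B_{5/4}$. Put $d=\eps^{1/2}$ and $S=B_1'\times(0,d)$. Caccioppoli's inequality, with a cutoff at scale $d$, gives $\int_S|\nabla\partial_iw|^2\le C\eps^2d$. Hence the Laplacian $\Delta'$ in the variables $x'$ satisfies
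\begin{equation}\label{tang}
\int_S|\Delta'w|\le C\eps d .
\end{equation}

\emph{Step 2: the estimates for $\hat E$ and $\hat h$.} Let $H$ be the harmonic replacement of $w$ in $B_1^+$. By \eqref{layer} and Lemma \ref{strip}, $|w-H|\le C\eps^2$. The odd extension of $H-x_n(h+b\cdot x')$ is bounded by $E$ and contains only spherical harmonics of degree at least three. In $B_{1/2}$ it is therefore at most $C_nE|x|^3$. Thus $\hat E\le C_n\rho E+C\rho^{-2}\eps^2$ and $|\hat h-h/\rho|\le C\rho^{-2}\eps^2$. We fix $\rho$ so that $C_n\rho\le\frac12$.

\emph{Step 3: the first moment of the layer.} Define
$$G(p)=\frac{(p^+)^2}{2\lambda_+}-\frac{(p^-)^2}{2\lambda_-}.$$
On $A_\pm$ we have $G'(\partial_nw)=x_n$, and elsewhere $\Delta w=0$. So, almost everywhere,
$$x_n\Delta w=G'(\partial_nw)\Delta w=\partial_n\big[G(\partial_nw)\big]+G'(\partial_nw)\Delta'w .$$
Integrate in $x_n$, and use $\partial_nw(x',0)=0$ and \eqref{tang}. The function $m(x')=\int_0^dx_n\Delta w\,dx_n$ then satisfies
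$$\|m-G(\partial_nw(\cdot,d))\|_{L^1(B_1')}\le C\eps^2d .$$
By Lemma \ref{strip}, $Z=w-x_n(h+b\cdot x')$ satisfies $|Z|\le CEx_n+C\eps^2$ in $B_{3/2}^+$. It is harmonic in $B_{d/2}((x',d))$, so $|\partial_nZ(x',d)|\le C(E+\eps^2/d)$ for $x'\in B_1'$. Consequently
\begin{equation}\label{moment}
\|m-G(b\cdot x')\|_{L^1(B_1')}\le C\big(\eps(|h|+E)+\eps^{5/2}\big).
\end{equation}

\emph{Step 4: the estimate for $\hat b$.} Let $b(r)=c_nr^{-n-3}\int_{\partial B_r\cap\{x_n>0\}}w\,x_nx'$, where
$$c_n^{-1}=\int_{\partial B_1\cap\{x_n>0\}}x_1^2x_n^2=\frac{|\partial B_1|}{2n(n+2)}.$$
Then $b(1)=b$ and $b(\rho)=\hat b$. Green's formula and \eqref{layer} give, for $\rho\le r\le1$,
$$b'(r)=c_nr^{-n-3}\int_{B_r^+}x_nx'\,\Delta w=c_nr^{-n-3}\int_{B_r'}x'\,m(x')\,dx'+O(\eps^4).$$
By symmetry and homogeneity,
$$\int_{B_r'}x'\,G(b\cdot x')\,dx'=r^{n+2}\,\frac12\Big(\frac1{\lambda_+}+\frac1{\lambda_-}\Big)|b|b\int_{B_1'}(x_1^+)^3dx'.$$
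The last integral equals $|\partial B_1|/(\pi n(n+2))=2/(\pi c_n)$. Hence $b'(r)=\kappa|b|b/r$, up to an error bounded by the right side of \eqref{moment}. Integrating from $\rho$ to $1$ completes the proof.
\end{proof}

\section{Rate of Convergence to the Blowup}

\begin{prop}\label{rate}
There are universal $r_1$ and $C$ such that, for $z\in\Gamma^d(u)\cap Q_{r_0/2}$ and $r\le r_1$,
$$\|u_{z,r}-f(z)P_{\nu_z}\|_{L^\infty(B_1)}\le C\mu(r).$$
\end{prop}

\begin{proof}
For $k\ge1$ put $r_k=r_1\rho^{k-1}$ and $\eta_k=\omega(r_k)$. By \eqref{psi}, $|\nu_z(2r_{k+1})-\nu_z(2r_k)|\le C\eta_k$. So we can choose rotations $O_k$ with $O_ke_n=\nu_z(2r_k)$ and $|O_{k+1}-O_k|\le C\eta_k$. Let $u_k=u_{z,r_k}\circ O_k$, and let $h_k,b_k,E_k$ be the quantities associated with $u_k-f(z)P$. Set
$$y_k=|h_k|+E_k,\qquad\eps_k=|b_k|+y_k,\qquad\xi_k=\eps_k^2+\eta_k.$$
By Lemma \ref{close}, $\eps_k\to0$, and $\sup_k\eps_k$ is as small as we wish if $r_1$ is small.

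Let $\bar u_k$ be the nonnegative solution in $B_2$ with constants $f(z),g(z)$, obstacle $g(z)P$, and boundary values $\min(u_k,g(z)P)$. By \eqref{psi} and Lemma \ref{comp}, $|u_k-\bar u_k|\le C\eta_k$. Since $u_k$ is uniformly Lipschitz, we also have $|u_{k+1}-(\bar u_k)_\rho|\le C\eta_k$ in $B_2$. Let $\kappa'=\kappa|\log\rho|$, where $\kappa$ is evaluated at $z$. Proposition \ref{model} yields
\begin{gather}
E_{k+1}\le\tfrac12E_k+C\xi_k,\qquad|h_{k+1}|\ge4|h_k|-C\xi_k,\label{R1}\\
\big|b_{k+1}-(1-\kappa'|b_k|)b_k\big|\le C(\eps_ky_k+\eps_k^{5/2}+\eta_k).\label{R2}
\end{gather}

For $0<A\le1$, consider $L_k=|b_k|+A(E_k-|h_k|)$. Then
$$L_{k+1}-L_k\le-\kappa'|b_k|^2-\tfrac A2y_k+CA\eps_k^2+C(\eps_ky_k+\eps_k^{5/2}+\eta_k).$$
Note that $\eps_k^2\le2|b_k|^2+2\eps_ky_k$. Choosing first $A$ and then $r_1$ small, we obtain
$$L_{k+1}-L_k\le-c(|b_k|^2+y_k)+C_1\eta_k.$$
Put $S_k=C_1\sum_{j\ge k}\eta_j$ and $N_k=L_k+S_k$. Then $N_k-N_{k+1}\ge c(|b_k|^2+y_k)$ and $N_k\to0$. Hence $N_k\ge cy_k\ge0$. Since also $|b_k|\le N_k+y_k$, we conclude that
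$$c\,\eps_k\le N_k\le\eps_k+S_k,\qquad N_{k+1}\le N_k-c\,\eps_k^2 .$$

Fix $k$. If $N_j\le2S_j$ for some $j\in[k/2,k]$, then $N_k\le2S_{\lceil k/2\rceil}$. Otherwise $\eps_j\ge N_j/2$ for all these $j$. Then $1/N_{j+1}\ge1/N_j+c$, and so $N_k\le C/k$. In both cases
\begin{equation}\label{epsk}
\eps_k\le C\big(k^{-1}+S_{\lceil k/2\rceil}\big)\le C\mu(r_k).
\end{equation}
Since $|\nu_z(2r_k)-\nu_z|\le C\mu(r_k)$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Lemma \ref{graph}, and since $\nabla\gamma$ has modulus $C\mu$, it remains to show that $\phi_\pm$ are $C^1$ in a universal ball, with gradients of modulus $C\mu$. We treat $\phi=\phi_-$. The proof for $\phi_+$ is the same, with $\psi-u$ in place of $u$.

Let $d(x')=\operatorname{dist}(x',\{\phi=0\})$, so that $d(x')\le|x'|$. Take a point $x'$ near $0$ with $d=d(x')>0$, and let $z'$ be a nearest point of $\{\phi=0\}$. The set $\{\phi_+>0\}$ is open and disjoint from $B_d'(x')$. Hence $\phi_+(z')=0$, and $z=(z',\gamma(z'))\in\Gamma^d(u)$. Moreover, over $B'_d(x')$ there is no point with $u=\psi>0$, so $\Delta u=f\chi_{\Omega(u)}$ there.

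Let $p$ be the point of the plane $\Pi=\{(x-z)\cdot\nu_z=0\}$ with $p'=x'$. Then $B_d(p)\subset B_{3d}(z)$, and Proposition \ref{rate} gives
$$\|u_{p,d}-f(p)P_{\nu_z}\|_{L^\infty(B_1)}\le C\mu(d).$$
Apply Proposition \ref{one} to $u_{p,d}$, with $\varpi(s)=\omega(ds)$. Over $B'_{d/4}(x')$, the graph of $\gamma_-$ is then $C^1$ and lies within $Cd\mu(d)$ of $\Pi$, and its normals lie within $C\mu(d)$ of $\nu_z$. The same holds for the graph of $\gamma$. Therefore
\begin{equation}\label{phi}
\phi(x')\le Cd\mu(d),\qquad|\nabla\phi(x')|\le C\mu(d).
\end{equation}
For $s=|x'-y'|<d/4$, the same proposition and \eqref{mu} give
\begin{equation}\label{phi2}
|\nabla\phi(x')-\nabla\phi(y')|\le C\Big(\mu(d)(s/d)^{1/2}+\int_0^s\frac{\omega(t)}t\,dt\Big)\le C\mu(s).
\end{equation}

By \eqref{phi}, $\phi$ is differentiable on $\{\phi=0\}$, with zero gradient. Now take any $x',y'$ near $0$, and let $s=|x'-y'|$. If $\max(d(x'),d(y'))>4s$, then \eqref{phi2} applies. Otherwise \eqref{phi} bounds both gradients by $C\mu(s)$. Undoing the normalization proves the theorem.\qed

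\section{Proof of Theorem \ref{T2}}\label{sec:asy}

We keep the notation of Proposition \ref{rate}. Now $\eta_k\le C\rho^{\alpha k}$ and $|\nu_z(2r_k)-\nu_z|\le C\eta_k$. So that proof works with a frame $O_k=O(z)$ independent of $k$, where $O(z)e_n=\nu_z$. We choose $O(z)$ continuous in $z$, with $O(0)=I$. By \eqref{epsk}, $\eps_k\le C/k$.

\emph{Step 1: a dichotomy.} The argument resembles the ODE lemma of \cite{MZ}. Fix $\sigma<1$ with $\sigma>\max(\frac12,\rho^\alpha)$. Put $s_k=E_k+\sigma^k$ and $m_k=|b_k|+s_k$. From \eqref{R1} and \eqref{R2},
$$s_{k+1}\le\sigma s_k+C\xi_k,\qquad|b_{k+1}-b_k|\le C\xi_k,\qquad\xi_k\le\frac Ck(m_k+|h_k|).$$
Let $k_0$ be large and universal. If $|h_k|>m_k$ for some $k\ge k_0$, then $|h_{k+1}|\ge3|h_k|$ and $m_{k+1}\le2|h_k|$. By induction $|h_k|\to\infty$, which is false. So $|h_k|\le m_k$ and $\xi_k\le Cm_k/k$ for all $k\ge k_0$.

Suppose first that $|b_k|\le s_k$ for all $k\ge k_0$. Then $s_{k+1}\le(\sigma+C/k)s_k$. Hence $\eps_k\le C\rho^{2\beta k}$ with universal $C$, where $\rho^{2\beta}=(1+\sigma)/2$. At $z=0$ this is the estimate for $u$ in (ii). Evaluating it on the graphs of $\gamma_\pm$, where $u=0$ or $u=\psi$, gives $P\le C|x|^{2+2\beta}$. Since $\gamma_\pm\ge\gamma\ge-C|x'|^{1+\alpha}$, the bounds for $\gamma_\pm$ follow.

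\emph{Step 2: the logarithmic rate.} Suppose instead that $s_{k_1}<|b_{k_1}|$ for some $k_1\ge k_0$. By induction, for all $k\ge k_1$,
$$s_k<|b_k|,\qquad|b_{k+1}-b_k|\le\frac Ck|b_k|\le\frac1{10}|b_k|.$$
From here on, constants may depend on $k_1$ and on a lower bound for $|b_{k_1}|$. We have $|b_k|\ge ck^{-C}$. So $\eta_k\le C|b_k|^3$ and $\xi_k\le C|b_k|^2$. By \eqref{R1}, and since $h_k$ is bounded,
$$\frac{E_{k+1}}{|b_{k+1}|^2}\le\frac23\,\frac{E_k}{|b_k|^2}+C,\qquad|h_k|\le C\sum_{j\ge0}4^{-j}\xi_{k+j}\le C|b_k|^2.$$
Thus $y_k\le C|b_k|^2$, and \eqref{R2} becomes
$$b_{k+1}=(1-\kappa'|b_k|)b_k+O(|b_k|^{5/2}).$$
It follows that $1/|b_{k+1}|=1/|b_k|+\kappa'+O(k^{-1/2})$, and that $b_k/|b_k|$ changes by $O(k^{-3/2})$ at each step. Hence, for some unit vector $\tau(z)$,
$$b_k=\frac{\tau(z)}{\kappa'k}+O(k^{-3/2}).$$

Assume that this case occurs at the origin, and put $\tau=\tau(0)$. The condition $s_{k_1}<|b_{k_1}|$ is open in $z\in\Gamma^d(u)$. So the same case occurs at all nearby $z\in\Gamma^d(u)$, with uniform constants, and $\tau(z)$ is continuous as a uniform limit of continuous functions.

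Let $z_j\in\Gamma^d(u)$ with $z_j\to0$, and let $t_j\to0^+$. Since $\kappa'k=\kappa|\log r_k|+O(1)$, and by \eqref{psi},
\begin{equation}\label{lim}
w_j:=|\log t_j|\,\Big(u-\frac{f(z_j)}{g(z_j)}\psi\Big)_{z_j,t_j}\longrightarrow\ \kappa^{-1}x_n^+\,\tau\cdot x'
\end{equation}
locally uniformly. Here $\kappa$ is evaluated at $0$.

\emph{Step 3: the free boundaries.} By Theorem \ref{T1}, the functions $\frac{|\log t_j|}{t_j}\phi_\pm(z_j'+t_jx')$ are locally uniformly Lipschitz, and they vanish at $0$. Along a subsequence they converge to functions $\Phi_\pm\ge0$ with $\Phi_+\Phi_-=0$. We have
$$\Delta\Big(u-\frac{f(z_j)}{g(z_j)}\psi\Big)=(g-f)\chi_{\{\gamma<x_n<\gamma_+\}}-f\chi_{\{\gamma<x_n<\gamma_-\}}+O(|x-z_j|^\alpha).$$
So $\Delta w_j$ converges in distributions to the measure on $\{x_n=0\}$ with density $\lambda_+\Phi_+-\lambda_-\Phi_-$, where $\lambda_+=g(0)-f(0)$ and $\lambda_-=f(0)$. By \eqref{lim}, this density equals $\kappa^{-1}\tau\cdot x'$. The limits $\Phi_\pm$ are thereby determined, and
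\begin{equation}\label{lim2}
\frac{|\log t|}t\,\phi_\pm(z'+tx')\to\frac{(\tau\cdot x')^\pm}{\kappa\lambda_\pm}\qquad\text{as }z\to0\text{ in }\Gamma^d(u)\text{ and }t\to0,
\end{equation}
locally uniformly in $x'$. We have $1/(\kappa\lambda_\pm)=\pi\lambda_\mp/g(0)$ and $\gamma=O(|x'|^{1+\alpha})$. So the choice $z=0$ gives the expansions in (i). They clearly exclude (ii).

\emph{Step 4: the set $\Gamma^d(u)$.} Let $\eps>0$. By \eqref{lim2}, for $z\in\Gamma^d(u)$ near $0$ and small $x'\ne0$,
\begin{equation}\label{sep}
\pm\tau\cdot x'\ge\eps|x'|\quad\Longrightarrow\quad\phi_\pm(z'+x')>0 .
\end{equation}
Hence each line parallel to $\tau$ and sufficiently close to $0$ contains a short segment joining the disjoint open sets $\{\phi_->0\}$ and $\{\phi_+>0\}$. This segment meets $\{\phi_+=\phi_-=0\}$, and by \eqref{sep} it does so only once. So, near $0$, $\Gamma^d(u)$ is a Lipschitz graph over the $(n-2)$-plane orthogonal to $\tau$ and $e_n$.

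As $\eps$ is arbitrary, the directions of the secants of $\Gamma^d(u)$ approach this plane when both endpoints tend to $0$. The same argument applies at every nearby point of $\Gamma^d(u)$, with its own plane. Thus the graph is strictly differentiable at every point, and so it is $C^1$.\qed

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}]
It suffices to treat $n=2$, since the example extends trivially in the other variables. Let $u^t$ be the nonnegative solution in $D=(-1,1)^2$ with $\psi=gP$ and boundary values $U_{x_1+t}(x_2)$. By Lemma \ref{comp}, $u^t$ depends continuously on $t$, and
$$U_{t-1}(x_2)\le u^t\le U_{t+1}(x_2).$$
These bounds give $u^t\le u^t(\cdot+se_1)$ on the boundary of $D\cap(D-se_1)$ for $s>0$, and hence inside it. So $\partial_1u^t\ge0$.

Near the origin, $u^t\equiv0$ if $t=-2$, and $u^t\equiv\psi$ if $t=2$. By \eqref{ND}, each of these two properties is open in $t$, and they exclude each other. So for some $t$ neither holds, and $u=u^t$ has $0\in\Gamma^d(u)$.

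By Theorem \ref{T1}, a single component $N$ of $\{0<u<\psi\}$ contains a truncation of each cone $\mathcal C_\delta$. In $N$ the function $\partial_1u$ is harmonic and nonnegative. Suppose that it vanishes identically. Then $u=fP$ in such a cone, and by analyticity in all of $N$. Since $0<fP<\psi$ in $\{x_2>0\}$, the set $N$ is then the whole upper half of $D$. This contradicts the boundary values.

Hence $\partial_1u>0$ in $N$, and Lemma \ref{cone} gives $\partial_1u(re_2)\ge cr^{1+\beta}$. At a power point, the gradient estimate for the harmonic function $u-fP$ in $B_{r/2}(re_2)$ would give $\partial_1u(re_2)\le Cr^{1+2\beta}$. So the origin is a logarithmic point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We follow the scheme used for generic regularity in the obstacle problem \cite{Mo1,FRS}. By Lemma \ref{thick} and Proposition \ref{one}, $\mathrm{Reg}(\psi)$ is a $C^{1,\alpha}$ hypersurface, relatively open in $\Gamma(\psi)$. Fix a compact set $\Sigma\subset\mathrm{Reg}(\psi)$. Theorems \ref{T1} and \ref{T2} apply at all points of $\Sigma\cap\Gamma^d(u^t)$, with constants independent of the point and of $t$.

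Let $s<t$, and let $z,y\in\Sigma$ be power points of $u^s$ and $u^t$ respectively, with $|y-z|\le r$ and $r$ small. We claim that
\begin{equation}\label{clean}
t-s\le Cr^{1+\beta}.
\end{equation}
We may assume that $z=0$ and $\nu_z=e_n$. Take $\delta$ from Lemma \ref{cone} with $\sigma=\beta$. By Theorem \ref{T1}, there is a fixed $\rho_1>0$ such that
$$\mathcal C_{\delta/2}\cap B_{2\rho_1}\subset\{0<u^s<\psi\},\qquad y+(\mathcal C_{\delta/2}\cap B_{2\rho_1})\subset\{0<u^t<\psi\}.$$
Both sets therefore contain $2re_n+(\mathcal C_\delta\cap B_{\rho_1})$. There $V=u^s-u^t$ satisfies $\Delta V=-(t-s)$, and $V\ge0$ by Lemma \ref{comp}. Let $\Theta$ solve $\Delta\Theta=-1$ in $\mathcal C_\delta\cap B_{\rho_1}$ with zero boundary values. By the maximum principle and Lemma \ref{cone},
$$V(3re_n)\ge(t-s)\Theta(re_n)\ge c(t-s)r^{1+\beta}.$$
On the other hand, $(3re_n-y)\cdot\nu_y=3r+O(r^{1+\alpha})$. So Theorem \ref{T2}(ii), applied at $z$ and at $y$, gives $V(3re_n)\le Cr^{2+2\beta}$. This proves \eqref{clean}.

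Cover $\Sigma$ by at most $Cr^{1-n}$ subsets of diameter at most $r$. By \eqref{clean}, the parameters $t$ for which a given subset contains a power point of $u^t$ lie in an interval of length $Cr^{1+\beta}$. Let $N_r(t)$ be the number of these intervals that contain $t$. Then
$$\int r^{n-2}N_r(t)\,dt\le Cr^\beta.$$
By Fatou's lemma along $r=2^{-j}$, we have $\liminf r^{n-2}N_r(t)=0$ for a.e.\ $t$. For such $t$ the power points in $\Sigma$ form an $\mathcal H^{n-2}$-null set, which is empty if $n=2$. Exhausting $\mathrm{Reg}(\psi)$ by compact sets and using Theorem \ref{T2}(i) completes the proof.
\end{proof}

\end{document}
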